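\documentclass[twoside,a4paper,12pt,centertags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbf R}}
\newcommand{\mL}{{\mathcal L}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mF}{{\mathcal F}}
\newcommand{\mG}{{\mathcal G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[A sharp local $Tb$ theorem]
{A sharp local $Tb$ theorem for paraproducts with matrix reverse H\"older weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the local $Tb$ theorem for paraproducts with matrix weighted averages
holds precisely when the weight satisfies a dyadic reverse H\"older inequality.
No $A_\infty$ condition, doubling or positivity is needed, and the test functions
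may lie in $L_p$, $1<p<\infty$.
For $p=2$ we find the best Carleson constant up to an absolute factor; it is linear
in the size of the matrices.
We also prove that the matrix reverse H\"older class is contained in the matrix
$A_\infty$ class, which answers a question of Ros\'en.
\end{abstract}

\keywords{local $Tb$ theorem, paraproduct, matrix weight, reverse H\"older inequality, Carleson measure}
\subjclass[2020]{42B20, 42B25, 42B37}

\maketitle

\section{Introduction}

The model example of a paraproduct is the operator
$f\mapsto\sum_Q c_Q\av f_Q h_Q$ on $L_2(\R)$, where $h_Q$ is the Haar function of the
dyadic interval $Q$ and $\av f_Q$ is the mean of $f$ there.
It is bounded if and only if $\sum_{R\subset Q}|c_R|^2\lesssim|Q|$, which amounts to
testing it on constants.
In applications one often has no access to the action on constants, but can
construct other functions, cube by cube, on which the operator is under control.
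Local $Tb$ theorems, which go back to Christ~\cite{Chr}, deduce boundedness from such
information.

A vector valued theorem of this kind is the decisive step in the solution of the Kato
square root problem by Auscher, Hofmann, Lacey, McIntosh and
Tchamitchian~\cite{AHLMcT}.
For degenerate elliptic equations, Auscher, Ros\'en and Rule~\cite{ARR} needed a version
in which the means are taken with respect to a diagonal matrix weight.
Ros\'en~\cite[Thm.~1.1]{Ros} then treated full matrix weights.
He assumes that $\mu$ is a doubling measure, that the test functions are in $L_2(\mu)$,
and that the weight $W$ is positive definite with
\begin{equation}\label{eq:rosen}
  \det\av{W^2}_Q\lesssim\exp\av{\ln\det W^2}_Q
\end{equation}
for all cubes $Q$, the means being taken with respect to $\mu$.
To our knowledge this has remained the most general result on matrix weighted averages.
Brocchi and Ros\'en~\cite{BR} recently adapted it to cylinders.

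In this paper we determine exactly which weights are allowed.
Let $\mu$ be any locally finite Borel measure on $\R^n$, and let $\mD$ be the set of
dyadic cubes with $\mu(Q)>0$.
By a \emph{weight} we mean a locally $\mu$-integrable function $W:\R^n\to\mL(\R^N)$ whose
means $W_Q:=\av W_Q$, $Q\in\mD$, are invertible.
The values of $W$ need not be symmetric. Set
$$
  E_Qf:=W_Q^{-1}\av{Wf}_Q,
$$
and let $E_tf(x):=E_Qf$ when $x\in Q\in\mD$ and $\ell(Q)/2<t\le\ell(Q)$.
The Carleson box over $Q$ is $\widehat Q:=(0,\ell(Q)]\times Q$.
Our main result is the following.

\begin{thm}\label{thm:main}
Let $1<p<\infty$, $1/p+1/q=1$ and $0<s<\infty$. Let $W$ be a weight such that
\begin{equation}\label{eq:RH}
  \av{|W^*a|^q}_Q^{1/q}\le K|W_Q^*a|,\qquad a\in\R^N,
\end{equation}
for all $Q\in\mD$, and let $\gamma:\R^{1+n}_+\to\mL(\R^N;\R^M)$ be measurable.
Suppose that $0<A,\Lambda<\infty$, and that for every $Q\in\mD$ and every unit vector
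$v\in\R^N$ there is a function $b_Q^v:Q\to\R^N$ with
\begin{equation}\label{eq:test}
\begin{gathered}
  (v,E_Qb_Q^v)=1,\qquad \int_Q|b_Q^v|^p\,d\mu\le A^p\mu(Q),\\
  \iint_{\widehat Q}|\gamma(t,x)E_tb_Q^v(x)|^s\frac{dt\,d\mu(x)}t\le\Lambda\mu(Q).
\end{gathered}
\end{equation}
Then the following hold.
\begin{itemize}
\item[{\rm (i)}] There is a constant $C=C(N,p,s,K,A)$ such that
\begin{equation}\label{eq:carleson}
  \iint_{\widehat Q}|\gamma(t,x)|^s\frac{dt\,d\mu(x)}t\le C\Lambda\mu(Q),\qquad Q\in\mD.
\end{equation}
\item[{\rm (ii)}] If $p=s=2$, then \eqref{eq:carleson} holds with
$$
  C=16NK^4A^2,
$$
even with the Hilbert--Schmidt norm of $\gamma(t,x)$ in place of its operator norm.
\item[{\rm (iii)}] If $s=p$, then there is a constant $C'=C'(N,p,K,A)$ such that
\begin{equation}\label{eq:para}
  \iint_{\R^{1+n}_+}|\gamma(t,x)E_tf(x)|^p\frac{dt\,d\mu(x)}t
  \le C'\Lambda\|f\|_{L_p(\mu)}^p,\qquad f\in L_p(\mu).
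\end{equation}
\end{itemize}
\end{thm}

None of the constants depends on $n$, $M$ or $\mu$.
The existence of test functions is also necessary for \eqref{eq:carleson}, as the choice
$b_Q^v=v$ shows.
The hypothesis \eqref{eq:RH} says exactly that
$\sup_t\|E_t\|_{L_p(\mu)\to L_p(\mu)}\le K$; see Proposition~\ref{prop:Et}.
The theorem is sharp in the following respects.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{itemize}
\item[{\rm (i)}] Let $W$ be a weight and $1<p<\infty$.
Suppose that \eqref{eq:para} holds, with a fixed $C'$ and for all bounded compactly
supported $f$, whenever $\gamma$ has test functions \eqref{eq:test} with $s=p$ and
$A=\Lambda=1$. Then \eqref{eq:RH} holds with $K^p=C'$.
\item[{\rm (ii)}] Let $p=s=2$, $N\ge1$ and $K,A\ge2$.
Then \eqref{eq:carleson} does not hold in general with a constant smaller than $NK^4A^2/32$.
\item[{\rm (iii)}] Let $s=2$.
For $p=1$ and for $p=\infty$, no constant $C(N,K,A)$ will do in \eqref{eq:carleson}.
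For $1<p<\infty$, the integral in \eqref{eq:carleson} can be infinite if \eqref{eq:RH} is
replaced by the reverse H\"older inequalities with all exponents $r<q$.
\end{itemize}
\end{thm}

For $p\ne2$ we make no claim about the best size of $C$.
Theorem~\ref{thm:main} compares with earlier work as follows.
\begin{itemize}
\item[(a)] For $p=s=2$ it contains the theorem of \cite{Ros}, and so the Carleson measure
arguments of \cite{AHLMcT} and \cite{ARR}, since \eqref{eq:rosen} implies \eqref{eq:RH}
by \cite[Cor.~3.8]{Ros}.
Those proofs sum over a net in a sphere, and give constants which grow at least
exponentially with $N$.
We have not found a bound linear in $N$ in the literature, even for $W=I$.
\item[(b)] For square functions with unweighted means, test functions in $L_p$ were
treated by Hofmann~\cite{Hof} and, in the vector valued case, by Grau de la Herr\'an and
Hofmann~\cite{GH}.
Scalar square functions with non-doubling measures were treated by Lacey and
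Martikainen~\cite{LM} and by Martikainen and Mourgoglou~\cite{MM}.
These papers deal with operators more general than paraproducts, but not with matrix
weighted averages.
\end{itemize}

Let us look more closely at \eqref{eq:rosen}.
For positive definite $W$ it is the conjunction of two conditions.
One is \eqref{eq:RH} with $q=2$ for all cubes, which defines the class $B_2^N(d\mu)$ of
\cite{Ros}. The other is
\begin{equation}\label{eq:Ainfty}
  \det W_Q\lesssim\exp\av{\ln\det W}_Q
\end{equation}
for all cubes. It defines the class $A_\infty^N(d\mu)$, which is the class
$A_{2,\infty}$ of Volberg~\cite{Vol}.
For $N=1$ the first condition implies the second, by the classical theory of Coifman and
Fefferman~\cite{CF}.
Whether this persists for $N\ge2$ was left open in \cite[Secs.~1 and~3]{Ros}.
We show that it does.

\begin{thm}\label{thm:Ainfty}
Let $\mu\ne0$ be doubling, $\mu(2Q)\le C_1\mu(Q)$, and let $1<q<\infty$.
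Let $W$ be locally integrable, and suppose that $W_Q$ is invertible and \eqref{eq:RH}
holds for all cubes $Q$, dyadic or not.
Then $W(x)$ is invertible almost everywhere, and there is $\delta=\delta(N,q,K,C_1)>0$
such that
$$
  \av{|W^{-1}W_Q|^\delta}_Q\le2
$$
for all cubes $Q$. If $W$ is positive definite, then \eqref{eq:Ainfty} holds.
In particular $B_2^N(d\mu)\subset A_\infty^N(d\mu)$, and \eqref{eq:rosen} is equivalent
to $W\in B_2^N(d\mu)$.
\end{thm}

The corresponding dyadic inclusion is false already for $N=1$, as is pointed out in
\cite[Sec.~3]{Ros}.
Thus Theorem~\ref{thm:main} covers new weights even for Lebesgue measure and $p=2$.

One observation underlies all the proofs: \emph{the weight is itself a system of test
functions}.
Indeed, $W^*(W_Q^*)^{-1}v$ has unweighted mean $v$ on $Q$, and \eqref{eq:RH} bounds it in
$L_q$. So we can run a local $Tb$ argument twice, once with the given test functions and
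once with these.

In Section~\ref{sec:L2} we do this for $p=2$, using neither stopping times nor sectors.
We optimize over all test functions on a cube, and compare the optimum with the optima
on its children.
This is the dynamic programming that leads to the Riccati equation in linear-quadratic
control. For the role of such ideas in harmonic analysis, see Nazarov, Treil and
Volberg~\cite{NTV}.

In Section~\ref{sec:stop} we treat general $p$ and prove Theorem~\ref{thm:Ainfty}.
Here we follow the scheme of \cite{ARR} and \cite{Ros}, with one stopping time for the
weight and one for the test functions.
The packing condition for the weight is a matrix analogue of the Carleson conditions of
Fefferman, Kenig and Pipher~\cite{FKP} and Buckley~\cite{Buck}.
It was obtained in \cite[Prop.~4.4]{Ros} under the hypothesis \eqref{eq:rosen}.
We derive it from \eqref{eq:RH} alone, by the observation above.
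Sections~\ref{sec:prel} and \ref{sec:weights} contain preliminaries and the embedding
needed for \eqref{eq:para}, and Theorem~\ref{thm:sharp} is proved in
Section~\ref{sec:ex}.

\section{Stopping cubes and packing conditions}\label{sec:prel}

Cubes are half-open, with sides parallel to the axes, and
$\av f_Q:=\mu(Q)^{-1}\int_Qf\,d\mu$.
Sums over cubes run over $\mD$; cubes of measure zero can be ignored throughout.
The Whitney region of $Q$ is $\widetilde Q:=(\ell(Q)/2,\ell(Q)]\times Q$, so that
$\widehat Q$ is the disjoint union of the regions $\widetilde R$, $R\subset Q$, up to a
null set.
For a matrix $T$ we write $|T|$ for the operator norm, $T^*$ for the transpose, and
$T^{-*}:=(T^*)^{-1}$.

A stopping rule assigns to a cube $Q$ a family $B_1(Q)$ of disjoint proper dyadic
subcubes.
We write $B_*(Q)$ for the family consisting of $Q$ and all cubes obtained from it by
repeated use of the rule.
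The sawtooth $G(S)$ consists of the cubes $R\subset S$ which lie in no cube of $B_1(S)$.
Every $R\subset Q$ belongs to $G(S)$ for exactly one $S\in B_*(Q)$, namely the smallest
one containing $R$.

We shall use two classical facts.
The first is the dyadic Carleson embedding theorem, which holds for any $\mu$:
if $\alpha_R\ge0$ and $\sum_{R\subset Q}\alpha_R\le\mu(Q)$ for all $Q\in\mD$, then
\begin{equation}\label{eq:CET}
  \sum_{R\subset Q}\alpha_R\av{|g|}_R^q\le p^q\int_Q|g|^q\,d\mu,
  \qquad 1<q<\infty,\quad 1/p+1/q=1.
\end{equation}
The second is a John--Nirenberg inequality, whose short proof we recall.

\begin{lem}\label{lem:JN}
Let $\nu$ be a locally finite measure, and let $\beta_R\ge0$ satisfy
$\sum_{R\subset Q}\beta_R\nu(R)\le L\nu(Q)$ for all $Q\in\mD$.
Then $h_Q:=\sum_{R\subset Q}\beta_R1_R$ satisfies
$$
  \int_Qe^{h_Q/(2L)}\,d\nu\le2\nu(Q).
$$
\end{lem}

\begin{proof}
By monotone convergence we may assume that only finitely many $\beta_R$ are non-zero.
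As $R$ increases through the cubes containing $x$, the value $h_R(x)$ increases in steps
$\beta_R$. Hence $h_Q^k\le k\sum_{R\subset Q}\beta_R1_Rh_R^{k-1}$ for $k\ge1$.
Induction gives $\int_Qh_Q^k\,d\nu\le k!\,L^k\nu(Q)$, and we sum the exponential series.
\end{proof}

\section{Matrix reverse H\"older weights}\label{sec:weights}

In this section we relate \eqref{eq:RH} to the averaging operators.
We mention that reverse H\"older inequalities for non-symmetric matrix martingales also
occur in the theory of backward stochastic differential equations; see
Jackson~\cite{Jac}.

\begin{prop}\label{prop:Et}
Let $W$ be a weight and $Q\in\mD$. Then \eqref{eq:RH} holds on $Q$ if and only if
\begin{equation}\label{eq:EQ}
  |E_Qf|\le K\av{|f|^p}_Q^{1/p}
\end{equation}
for all bounded $f$, and in that case \eqref{eq:EQ} holds for all $f\in L_p(\mu)$.
\end{prop}

\begin{proof}
For $u\in\R^N$ and $a:=W_Q^{-*}u$ we have
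\begin{equation}\label{eq:dual}
  (E_Qf,u)=\av{(f,W^*a)}_Q .
\end{equation}
The claim is therefore H\"older's inequality and its converse.
\end{proof}

Next we prove a Carleson embedding theorem for the weighted averages.
For $p=2$ it can also be deduced, with a constant depending on $N$, from the matrix
embedding theorem of Culiuc and Treil~\cite{CT}.
For a related dimension free maximal estimate, see Petermichl, Pott and
Reguera~\cite{PPR}.

\begin{prop}\label{prop:embed}
Assume \eqref{eq:RH}, and let $\alpha_R\ge0$ satisfy
$\sum_{R\subset Q}\alpha_R\le\mu(Q)$ for all $Q\in\mD$. Then
$$
  \sum_{R\in\mD}\alpha_R|E_Rf|^p\le\frac{2^pp^q}{p-1}K^{p+q}\|f\|_{L_p(\mu)}^p.
$$
\end{prop}

\begin{proof}
We may assume that only finitely many $\alpha_R$ are non-zero.
Put $\beta_R:=\alpha_R/\mu(R)$ and $L:=(pK)^q$, and define $h_R$ as in
Lemma~\ref{lem:JN}.
For any $a\in\R^N$, the measure $d\nu:=|W^*a|^qd\mu$ satisfies
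$$
  \sum_{R\subset Q}\beta_R\nu(R)\le K^q\sum_{R\subset Q}\alpha_R\av{|W^*a|}_R^q\le L\nu(Q),
$$
by \eqref{eq:RH} and \eqref{eq:CET}.
Now take $a=W_R^{-*}u$ with $|u|=1$, and let $c:=(p-1)/(2L)$.
By \eqref{eq:dual}, H\"older's inequality and Lemma~\ref{lem:JN},
$$
  |(E_Rf,u)|\le\av{|W^*a|^qe^{h_R/(2L)}}_R^{1/q}\av{|f|^pe^{-ch_R}}_R^{1/p}
  \le2^{1/q}K\av{|f|^pe^{-ch_R}}_R^{1/p}.
$$
Taking the supremum over $u$ and summing over $R$, we get
$$
  \sum_R\alpha_R|E_Rf|^p\le2^{p-1}K^p\int|f(x)|^p\sum_{R\ni x}\beta_Re^{-ch_R(x)}\,d\mu(x).
$$
The inner sum is a lower Riemann sum for $\int_0^\infty e^{-ch}dh=2L/(p-1)$.
\end{proof}

\section{Duality and the $L_2$ estimate}\label{sec:L2}

In this section we prove Theorem~\ref{thm:main}(ii).
The following proposition converts any system of test functions into a bound on the
particular functions $W^*a$, at the price of conjugating the coefficients by matrices
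that are bounded below.

\begin{prop}\label{prop:riccati}
Let $W$ be a locally square integrable weight, and let $\Gamma_R$, $R\in\mD$, be
positive semidefinite matrices which vanish when $\ell(R)$ is small enough.
Suppose that for every $Q\in\mD$ and every unit vector $v$ there is a function $b$ with
$$
  (v,E_Qb)=1,\quad\int_Q|b|^2d\mu\le A^2\mu(Q),\quad
  \sum_{R\subset Q}(\Gamma_RE_Rb,E_Rb)\le\Lambda\mu(Q).
$$
Then there are symmetric matrices $X_R\ge(2A^2)^{-1}I$, $R\in\mD$, such that
\begin{equation}\label{eq:riccati}
  \sum_{R\subset Q}(X_R\Gamma_RX_RW_R^*a,W_R^*a)\le\frac\Lambda{A^2}\int_Q|W^*a|^2d\mu
\end{equation}
for all $Q\in\mD$ and $a\in\R^N$.
\end{prop}

\begin{proof}
Let $\kappa:=A^2/\Lambda$. On $L_2(Q,\mu;\R^N)$ consider the inner product
$$
  J_Q(f,g):=\int_Q(f,g)\,d\mu+\kappa\sum_{R\subset Q}(\Gamma_RE_Rf,E_Rg).
$$
It is equivalent to the usual one, since the sum is finite.
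By the Riesz representation theorem there is, for each $a\in\R^N$, a unique $f_a$ such
that $J_Q(f_a,g)=\int_Q(Wg,a)\,d\mu$ for all $g$.
Define the matrix $U_Q$ by $U_Qa:=\int_QWf_a\,d\mu$.
Then $(U_Qa',a)=J_Q(f_a,f_{a'})$, so $U_Q$ is symmetric, and
\begin{equation}\label{eq:max}
  (U_Qa,a)=\max_g\Big(2\int_Q(Wg,a)\,d\mu-J_Q(g,g)\Big),
\end{equation}
with the maximum attained at $g=f_a$.
Since $2(g,W^*a)-|g|^2\le|W^*a|^2$, we have
\begin{equation}\label{eq:Ubound}
  0\le(U_Qa,a)\le\int_Q|W^*a|^2d\mu .
\end{equation}
We set
$$
  X_Q:=\mu(Q)^{-1}W_Q^{-1}U_QW_Q^{-*},\qquad\text{so that}\qquad E_Qf_a=X_QW_Q^*a.
$$

To bound $X_Q$ from below, let $v$ be a unit vector and $b$ the corresponding test
function. Then $J_Q(b,b)\le2A^2\mu(Q)$.
Using $a=W_Q^{-*}v$ and $g=b/(2A^2)$ in \eqref{eq:max}, we get
$$
  (X_Qv,v)=\frac{(U_Qa,a)}{\mu(Q)}\ge\frac1{A^2}-\frac1{2A^2}=\frac1{2A^2}.
$$

To prove \eqref{eq:riccati}, note that
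$$
  J_Q(g,g)=\kappa(\Gamma_QE_Qg,E_Qg)+\sum_RJ_R(g,g),
$$
where $R$ runs over the children of $Q$.
Insert this in \eqref{eq:max} with $g=f_a$, and use the restriction of $f_a$ as a
competitor in \eqref{eq:max} on each child. This yields
$$
  (U_Qa,a)+\kappa(\Gamma_QX_QW_Q^*a,X_QW_Q^*a)\le\sum_R(U_Ra,a).
$$
Iterate this inequality down to a generation of cubes where $\Gamma_R=0$, and apply
\eqref{eq:Ubound} at both ends. The result is \eqref{eq:riccati}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Multiplying $\gamma$ by an indicator function preserves \eqref{eq:test}.
By monotone convergence we may therefore assume that $\gamma$ is bounded and vanishes
for small $t$. The matrices
$$
  \Gamma_R:=\iint_{\widetilde R}\gamma(t,x)^*\gamma(t,x)\frac{dt\,d\mu(x)}t
$$
then satisfy the hypothesis of Proposition~\ref{prop:riccati}, and our task is to
estimate $\sum_{R\subset Q}\tr\Gamma_R$.
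Let $X_R$ be given by that proposition, and put $\Gamma'_R:=X_R\Gamma_RX_R$.

For $Q\in\mD$ and a unit vector $v$, let $b':=W^*W_Q^{-*}v$.
Then $\av{b'}_Q=v$, and \eqref{eq:RH} and \eqref{eq:riccati} give
$$
  \int_Q|b'|^2d\mu\le K^2\mu(Q),\qquad
  \sum_{R\subset Q}(\Gamma'_R\av{b'}_R,\av{b'}_R)\le\frac{\Lambda K^2}{A^2}\mu(Q).
$$
So Proposition~\ref{prop:riccati} applies again, now to $\Gamma'_R$ and the weight $I$,
with constants $K$ and $\Lambda K^2/A^2$.
It provides symmetric matrices $Y_R\ge(2K^2)^{-1}I$ such that
$$
  \sum_{R\subset Q}Y_R\Gamma'_RY_R\le\frac\Lambda{A^2}\mu(Q)I.
$$
If $\Gamma\ge0$ and $X\ge cI$ with $c>0$, then
$\tr(X\Gamma X)=\tr(\Gamma X^2)\ge c^2\tr\Gamma$.
Taking traces and using this twice, we conclude that
$$
  \sum_{R\subset Q}\tr\Gamma_R\le(2A^2)^2(2K^2)^2\,\frac{N\Lambda}{A^2}\,\mu(Q)
  =16NK^4A^2\Lambda\,\mu(Q).\qedhere
$$
\end{proof}

\section{Sectors and stopping times}\label{sec:stop}

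We now turn to general $p$. For $\lambda\ge1$ and a unit vector $v$, let
$$
  D_\lambda(v):=\{u\in\R^N:\ |u|\le\lambda,\ (u,v)\ge1/8\}.
$$
The first lemma is a form of \cite[Prop.~4.2]{Ros}, where an independent discovery by
Hyt\"onen is also recorded.

\begin{lem}\label{lem:sector}
There is a finite set $V_\lambda$ of unit vectors, depending only on $N$ and $\lambda$,
with the following property.
For every $T\in\mL(\R^N;\R^M)$ there is $v\in V_\lambda$ such that $|T|\le16|Tu|$ for all
$u\in D_\lambda(v)$.
\end{lem}

\begin{proof}
Let $V_\lambda$ be a $1/(16\lambda)$-net in the unit sphere.
Choose a unit vector $v_1$ with $T^*Tv_1=|T|^2v_1$, and $v\in V_\lambda$ with
$|v-v_1|\le1/(16\lambda)$.
For $u\in D_\lambda(v)$ we have $(u,v_1)\ge1/16$, and hence
$|T|^2/16\le(Tu,Tv_1)\le|Tu||T|$.
\end{proof}

The stopping criterion in the next proposition is modelled on \cite{AHLMcT} and
\cite[Prop.~4.3]{Ros}.
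The packing argument in \cite{Ros} uses the self-improvement of reverse H\"older
inequalities, which is not available for general $\mu$.
Instead we stop only at cubes where the means of $W$ are almost constant, and measure the
stopping cubes with a weighted measure.

\begin{prop}\label{prop:teststop}
Assume \eqref{eq:RH} and let $A>0$.
There is $\lambda=\lambda(p,K,A)\ge1$ for which the following holds.
Let $S\in\mD$, and let $\mG\subset\mD$ be a family of subcubes of $S$ such that
\begin{equation}\label{eq:flat}
  |W_S^{-1}W_R-I|\le1/(8\lambda),\qquad R\in\mG.
\end{equation}
Let $v$ be a unit vector, and let $b_Q$, $Q\in\mG$, be functions with $(v,E_Qb_Q)=1$ and
$\av{|b_Q|^p}_Q\le A^p$.
Then there is a subfamily $\mF\subset\mG$ with
$$
  \sum_{Q\in\mF}\mu(Q)\le2(2AK)^q\mu(S),
$$
such that every $R\in\mG$ is contained in some $Q\in\mF$ for which
$E_Rb_Q\in D_\lambda(v)$.
\end{prop}

\begin{proof}
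Choose $\lambda\ge\max(1,KA)$ so large that
\begin{equation}\label{eq:lambda}
  (2K)^q(KA/\lambda)^p\le\tfrac12(2A)^{-q}.
\end{equation}
Let $a:=W_S^{-*}v$ and $d\nu:=|W^*a|^qd\mu$.
By \eqref{eq:flat} and \eqref{eq:RH}, we have $\nu(S)\le K^q\mu(S)$ and
\begin{equation}\label{eq:nu}
  |W_R^*a-v|\le1/(8\lambda),\qquad\nu(R)\le(2K)^q\mu(R),\qquad R\in\mG.
\end{equation}

For $Q\in\mG$, let $B_1(Q)$ consist of the maximal cubes $R\in\mG$, $R\subset Q$, for which
\begin{equation}\label{eq:stop}
  |E_Rb_Q|>\lambda\qquad\text{or}\qquad(E_Rb_Q,W_R^*a)<1/4.
\end{equation}
The cube $Q$ itself is not selected.
Indeed $|E_Qb_Q|\le KA\le\lambda$ by \eqref{eq:EQ}, and so
$(E_Qb_Q,W_Q^*a)\ge7/8$ by \eqref{eq:nu}.
Let $B'$ consist of the cubes in $B_1(Q)$ with $|E_Rb_Q|>\lambda$, and let $B''$ consist
of the others.

For $R\in B'$, \eqref{eq:EQ} gives $\mu(R)\le(K/\lambda)^p\int_R|b_Q|^pd\mu$.
Thus \eqref{eq:nu} and \eqref{eq:lambda} yield
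$$
  \sum_{R\in B'}\nu(R)\le\tfrac12(2A)^{-q}\mu(Q).
$$
Next let $\Omega:=Q\setminus\bigcup_{R\in B''}R$.
Since $\int_R(b_Q,W^*a)\,d\mu=(E_Rb_Q,W_R^*a)\mu(R)$ for every $R\subset Q$, H\"older's
inequality gives
$$
  \tfrac78\mu(Q)\le\int_Q(b_Q,W^*a)\,d\mu
  \le\tfrac14\mu(Q)+A\mu(Q)^{1/p}\nu(\Omega)^{1/q}.
$$
Hence $\nu(\Omega)\ge(2A)^{-q}\mu(Q)$.
The set $F(Q):=Q\setminus\bigcup_{R\in B_1(Q)}R$ therefore satisfies
$$
  \mu(Q)\le2(2A)^q\nu(F(Q)).
$$

Let $\mF$ be the union of the families $B_*(Q)$ over the maximal cubes $Q$ of $\mG$.
The sets $F(Q)$, $Q\in\mF$, are disjoint subsets of $S$, so
$\sum_{Q\in\mF}\mu(Q)\le2(2A)^q\nu(S)\le2(2AK)^q\mu(S)$.
Finally, given $R\in\mG$, let $Q$ be the smallest cube in $\mF$ that contains $R$.
Then both inequalities in \eqref{eq:stop} fail.
So $|E_Rb_Q|\le\lambda$, and $(E_Rb_Q,v)\ge1/4-1/8$ by \eqref{eq:nu}.
\end{proof}

When $W=I$, condition \eqref{eq:flat} is void.
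We use this case to control the oscillation of a general weight.

\begin{prop}\label{prop:corona}
Assume \eqref{eq:RH} and let $\epsilon>0$.
For $S\in\mD$, let $B_1^W(S)$ consist of the maximal cubes $R\subset S$ in $\mD$ with
$|W_S^{-1}W_R-I|>\epsilon$. Then
$$
  \sum_{S\in B_*^W(Q_0)}\mu(S)\le C(N,q,K,\epsilon)\,\mu(Q_0),\qquad Q_0\in\mD.
$$
\end{prop}

\begin{proof}
Let $\mG:=B_*^W(Q_0)$.
For $Q\in\mG$ and a unit vector $v$, the function $g_Q^v:=W^*W_Q^{-*}v$ has
$\av{g_Q^v}_Q=v$ and $\av{|g_Q^v|^q}_Q\le K^q$.
Apply Proposition~\ref{prop:teststop} to these functions, with top cube $Q_0$, the weight
$I$, the roles of $p$ and $q$ interchanged, and $A=K$.
We obtain $\lambda=\lambda(q,K)$ and, for each $v\in V_\lambda$, a family
$\mF_v\subset\mG$ with
\begin{equation}\label{eq:Fv}
  \sum_{Q\in\mF_v}\mu(Q)\le2(2K)^p\mu(Q_0),
\end{equation}
such that every $S\in\mG$ lies in some $Q\in\mF_v$ with $\av{g_Q^v}_S\in D_\lambda(v)$.

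Let $S\in\mG$ and $R\in B_1^W(S)$.
The matrix $T:=W_R^*W_S^{-*}-I$ has norm greater than $\epsilon$.
Choose $v\in V_\lambda$ for $T$ by Lemma~\ref{lem:sector}, and then $Q\in\mF_v$ for $S$
as above. We say that $R$ is assigned to $(v,Q)$.
With $g=g_Q^v$ we have $\av g_R-\av g_S=T\av g_S$, and therefore
\begin{equation}\label{eq:jump}
  |\av g_S|\le\lambda,\qquad|\av g_R-\av g_S|\ge\epsilon/16.
\end{equation}

It remains to count such jumps. For $x,y\in\R^N$ put
$$
  d(y,x):=|y|^q-|x|^q-q|x|^{q-2}(x,y-x),
$$
where the last term is $0$ if $x=0$.
This function is continuous.
By strict convexity it is positive for $y\ne x$, and it increases as $y$ moves away from
$x$ along a ray.
By compactness there is $c=c(q,\lambda,\epsilon)>0$ such that $d(y,x)\ge c$ whenever
$|x|\le\lambda$ and $|y-x|\ge\epsilon/16$.

Fix $v\in V_\lambda$, $Q\in\mF_v$ and $g=g_Q^v$. For $S\subset Q$ let
$$
  \Delta(S):=\int_Sd(g,\av g_S)\,d\mu=\int_S|g|^qd\mu-|\av g_S|^q\mu(S)\ge0.
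$$
For $R\subset S$, direct computation gives
$\int_Rd(g,\av g_S)\,d\mu=\Delta(R)+d(\av g_R,\av g_S)\mu(R)$. Hence
$$
  \sum_{R\in B_1^W(S)}d(\av g_R,\av g_S)\mu(R)\le\Delta(S)-\sum_{R\in B_1^W(S)}\Delta(R).
$$
The cubes of $\mG$ contained in $Q$ are exactly those of $B_*^W(Q)$.
Summing over these $S$, generation by generation, we obtain
$$
  \sum_{S\in B_*^W(Q)}\ \sum_{R\in B_1^W(S)}d(\av g_R,\av g_S)\mu(R)
  \le\Delta(Q)\le K^q\mu(Q).
$$
By \eqref{eq:jump}, the cubes assigned to $(v,Q)$ thus have total measure at most
$c^{-1}K^q\mu(Q)$.
Every cube in $\mG\setminus\{Q_0\}$ is assigned to some pair, so the proposition follows
from \eqref{eq:Fv} on summing over $Q\in\mF_v$ and $v\in V_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)} and {\rm(iii)}]
Let $\lambda=\lambda(p,K,A)$ be given by Proposition~\ref{prop:teststop}.
Fix $Q_0\in\mD$, and form $B_*^W(Q_0)$ with $\epsilon=1/(8\lambda)$.
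For each $S\in B_*^W(Q_0)$, the sawtooth $\mG=G(S)$ satisfies \eqref{eq:flat}.
So for each $v\in V_\lambda$, Proposition~\ref{prop:teststop} applied to the functions
$b_Q^v$ gives a family $\mF_{S,v}\subset G(S)$.

Let $(t,x)\in\widetilde R$, where $R\in G(S)$.
Choose $v\in V_\lambda$ for $T=\gamma(t,x)$ by Lemma~\ref{lem:sector}, and then
$Q\in\mF_{S,v}$ containing $R$ with $E_tb_Q^v(x)=E_Rb_Q^v\in D_\lambda(v)$.
Then $|\gamma(t,x)|\le16|\gamma(t,x)E_tb_Q^v(x)|$.
This proves that, almost everywhere on $\widehat Q_0$,
$$
  |\gamma|^s\le16^s\sum_{S\in B_*^W(Q_0)}\ \sum_{v\in V_\lambda}\ \sum_{Q\in\mF_{S,v}}
  1_{\widehat Q}\,|\gamma E_tb_Q^v|^s.
$$
Integrating and using \eqref{eq:test}, we get
$$
  \iint_{\widehat Q_0}|\gamma|^s\frac{dt\,d\mu}t
  \le16^s\cdot2(2AK)^q\,(\#V_\lambda)\,\Lambda\sum_{S\in B_*^W(Q_0)}\mu(S),
$$
and (i) follows from Proposition~\ref{prop:corona}.

For (iii), apply Proposition~\ref{prop:embed} with
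$\alpha_R:=(C\Lambda)^{-1}\iint_{\widetilde R}|\gamma|^p\,dt\,d\mu/t$, where $C$ is the
constant in (i).
\end{proof}

For doubling measures, the same packing condition gives the $A_\infty$ estimate.

\begin{proof}[Proof of Theorem~\ref{thm:Ainfty}]
Let $1/p+1/q=1$. We first show that there is $m=m(q,K,C_1)$ such that
\begin{equation}\label{eq:doubling}
  |W_R^{-1}W_Q|\le2^m
\end{equation}
whenever $R$ is a dyadic child of a cube $Q$.

Given a cube $Q$, divide it into $4^{jn}$ congruent subcubes, and let $\Omega_j$ be the
union of those whose closure meets $\partial Q$.
Each such subcube $P$ contains a cube of the next generation which stays away from
$\partial P$, and by doubling this cube has measure at least $C_1^{-3}\mu(P)$.
Hence $\mu(\Omega_j)\le(1-C_1^{-3})^j\mu(Q)$.
Fix $j$ with $K(1-C_1^{-3})^{j/p}\le1/2$.
If $R\subset Q$ is a cube with $\ell(R)\ge(1-4^{-j-1})\ell(Q)$, then
$Q\setminus R\subset\Omega_j$, and H\"older's inequality and \eqref{eq:RH} give
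$$
  \Big|\int_{Q\setminus R}W^*a\,d\mu\Big|\le\tfrac12\mu(Q)|W_Q^*a|.
$$
It follows that $|W_R^*a|\ge\frac12|W_Q^*a|$ for all $a$, that is, $|W_R^{-1}W_Q|\le2$.
A child of $Q$ is reached from $Q$ by a number $m=m(j)$ of such steps, which proves
\eqref{eq:doubling}.

Now fix a cube $Q$. After a translation and a dilation we may assume that $Q\in\mD$.
Form $B_*^W(Q)$ with $\epsilon=1/2$, and let $h(x)$ be the number of cubes in $B_*^W(Q)$
that contain $x$.
Let $L$ be the constant in Proposition~\ref{prop:corona}.
Applying that proposition to the maximal stopping cubes inside any given dyadic cube, we
see that Lemma~\ref{lem:JN} applies with $\nu=\mu$, and with $\beta_R=1$ for
$R\in B_*^W(Q)$ and $\beta_R=0$ otherwise. Thus
\begin{equation}\label{eq:exp}
  \av{e^{h/(2L)}}_Q\le2.
\end{equation}

If $R\in B_1^W(S)$, then the dyadic parent $R'$ of $R$ satisfies
$|W_S^{-1}W_{R'}-I|\le1/2$, and so $|W_{R'}^{-1}W_S|\le2$.
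Together with \eqref{eq:doubling}, this gives $|W_R^{-1}W_S|\le2^{m+1}$.
By \eqref{eq:exp}, almost every $x\in Q$ lies in a smallest stopping cube $S$.
All dyadic cubes $R$ with $x\in R\subset S$ satisfy $|W_S^{-1}W_R-I|\le1/2$, so by dyadic
differentiation $|W_S^{-1}W(x)-I|\le1/2$ for almost every such $x$.
Hence $W(x)$ is invertible and $|W(x)^{-1}W_S|\le2$.
Multiplying along the chain of stopping cubes from $S$ to $Q$, we obtain
$$
  |W(x)^{-1}W_Q|\le2^{(m+1)h(x)}.
$$
By \eqref{eq:exp}, the stated estimate holds with $\delta:=1/(2L(m+1)\ln2)$.

If $W$ is positive definite, then Jensen's inequality gives
$$
  \ln\det W_Q-\av{\ln\det W}_Q\le N\av{\ln|W^{-1}W_Q|}_Q\le N\delta^{-1}\ln2,
$$
which is \eqref{eq:Ainfty}.
If also $q=2$, then \eqref{eq:RH} reads $\av{W^2}_Q\le K^2W_Q^2$.
So $\det\av{W^2}_Q\le K^{2N}(\det W_Q)^2$, and \eqref{eq:rosen} follows.
The converse implication is contained in \cite[Cor.~3.8]{Ros}.
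\end{proof}

\section{Necessity and examples}\label{sec:ex}

In this last section we prove Theorem~\ref{thm:sharp}. Throughout, $M=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(i)}]
Fix $Q\in\mD$ and a unit vector $e$.
Let $\gamma(t,x)u:=(\ln2)^{-1/p}(u,e)$ on $\widetilde Q$, and $\gamma:=0$ elsewhere.
The constant test functions $b_R^v=v$ satisfy \eqref{eq:test} with $s=p$ and
$A=\Lambda=1$.
So \eqref{eq:para} gives $|(E_Qf,e)|^p\le C'\av{|f|^p}_Q$ for all bounded $f$.
Since $e$ is arbitrary, Proposition~\ref{prop:Et} applies.
\end{proof}

For the remaining parts, $\mu$ is Lebesgue measure on $\R$, $s=2$, and $W$ is a positive
scalar function $w$ times the identity matrix.
Let $\eta_0,\eta_1,\ldots$ be negative integer powers of $2$.
We call $[0,1)$ the marked interval of generation $0$.
Each marked interval $P$ of generation $k$ is cut into $1/\eta_k$ equal pieces.
The leftmost piece is called the hole $H(P)$, and the other pieces are the marked
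intervals of generation $k+1$.

For each marked $P$, split $(\ell(P)/2,\ell(P)]$ into $N$ intervals of equal measure with
respect to $dt/t$.
Let $\gamma(t,x)u:=(N/\ln2)^{1/2}u_i$ when $x\in P$ and $t$ is in the $i$th of these.
Elsewhere let $\gamma:=0$. Then
\begin{equation}\label{eq:exgamma}
  \iint_{\widetilde P}|\gamma u|^2\frac{dt\,dx}t=|u|^2|P|,\qquad
  \iint_{(0,1]\times[0,1)}|\gamma|^2\frac{dt\,dx}t=N\sum_{k\ge0}\prod_{i<k}(1-\eta_i).
\end{equation}

Suppose that for each marked $P$ we have a bounded function $\phi_P$, supported in
$H(P)$, such that
\begin{equation}\label{eq:phi}
  \int w\phi_P\,dx=\int_Pw\,dx,\qquad\av{|\phi_P|^p}_P^{1/p}\le A,
\end{equation}
where $A\ge1$.
Given a dyadic interval $Q$, let $b_Q^v:=\phi_Pv$ on each maximal marked interval
$P\subset Q$, and $b_Q^v:=v$ on the rest of $Q$.
Then $E_Qb_Q^v=v$.
Moreover $E_Pb_Q^v=v$ for the maximal marked $P\subset Q$, and $E_Pb_Q^v=0$ for all other
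marked $P\subset Q$.
Thus \eqref{eq:test} holds with $\Lambda=1$, and it only remains to choose $\eta_k$, $w$
and $\phi_P$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(ii)}]
Let $\eta_k=\eta$ for all $k$, so that the second integral in \eqref{eq:exgamma} equals
$N/\eta$, and the holes cover almost all of $[0,1)$.
Let $\eta\le\theta\le1/2$ and $\rho:=(1-\theta)/(1-\eta)\in[1/2,1]$.
Define $w:=(\theta/\eta)\rho^k$ on $H(P)$ when $P$ is of generation $k$, and $w:=1$
outside $[0,1)$.
Summing a geometric series, we find that $\av w_P=\rho^k$ and
$\int_{H(P)}w\,dx=\theta\int_Pw\,dx$.
So $\phi_P:=\theta^{-1}1_{H(P)}$ satisfies \eqref{eq:phi} provided that
$\eta^{1/p}\le A\theta$.

We claim that $w\le2(\theta/\eta)\av w_Q$ almost everywhere on each dyadic interval $Q$.
This is clear if $w$ is constant on $Q$, and also if $Q\supset[0,1)$, when $\av w_Q=1$.
In the remaining case, let $P$ be the smallest marked interval containing $Q$, and let
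$k$ be its generation.
Then $Q$ is a union of pieces of $P$, on each of which $w$ has mean at least
$\rho^{k+1}\ge\rho^k/2$, while $w\le(\theta/\eta)\rho^k$ on $P$.
This proves the claim, and it follows that $\av{w^2}_Q\le2(\theta/\eta)\av w_Q^2$.

Given $K,A\ge2$, choose positive integers $i,j$ with $2^{i+1}\le K^2<2^{i+2}$ and
$2^j\le A^2<2^{j+1}$.
Put $\theta:=2^{-i-j}$ and $\eta:=2^{-2i-j}$.
Then $2\theta/\eta\le K^2$ and $\eta/\theta^2\le A^2$, so \eqref{eq:RH} and
\eqref{eq:test} hold with $p=2$. On the other hand $N/\eta>NK^4A^2/32$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(iii)}]
For the endpoints we use the preceding example, with the usual interpretation of
$L_\infty$ means.
If $p=1$, take $\theta=\eta$. Then $w=1$ and $K=A=1$.
If $p=\infty$, take $\theta=1/2$.
Then $A=2$, and \eqref{eq:RH} holds with $q=1$ and $K=1$ because $w>0$.
In both cases $N/\eta\to\infty$ as $\eta\to0$.

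Now let $1<p<\infty$ and $\eta_k:=2^{-k-2}$.
All the products in \eqref{eq:exgamma} are at least $1/2$, so the second integral there is
infinite.
On each hole $H$, with centre $c_H$, let $w(x):=(|x-c_H|/|H|)^{-1/q}$, and let $w:=1$
outside the holes.
Since $w\notin L_q(H)$, the converse of H\"older's inequality provides bounded functions
$\phi_P$ that satisfy \eqref{eq:phi} with $A=1$.

Finally let $1<r<q$. We check that $\av{w^r}_J\lesssim\av w_J^r$ for all intervals $J$.
If $J$ lies inside a hole, this is the standard estimate for the power weight
$|x|^{-1/q}$.
Otherwise, each non-empty intersection $J\cap H$ with a hole has an endpoint in common
with $H$, and therefore $\int_{J\cap H}w^r\,dx\lesssim|J\cap H|$.
Since $w\ge1$, we get $\av{w^r}_J\lesssim1\le\av w_J^r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHLMcT}
{\sc Auscher, P., Hofmann, S., Lacey, M., McIntosh, A., and Tchamitchian, Ph.}
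The solution of the Kato square root problem for second order elliptic operators on $\R^n$.
{\em Ann. of Math. (2) 156} (2002), 633--654.

\bibitem{ARR}
{\sc Auscher, P., Ros\'en, A., and Rule, D.}
Boundary value problems for degenerate elliptic equations and systems.
{\em Ann. Sci. \'Ec. Norm. Sup\'er. (4) 48} (2015), 951--1000.

\bibitem{BR}
{\sc Brocchi, G., and Ros\'en, A.}
Global quadratic estimates for degenerate elliptic operators on cylinders.
arXiv:2607.14902.

\bibitem{Buck}
{\sc Buckley, S.}
Summation conditions on weights.
{\em Michigan Math. J. 40} (1993), 153--170.

\bibitem{Chr}
{\sc Christ, M.}
A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral.
{\em Colloq. Math. 60/61} (1990), 601--628.

\bibitem{CF}
{\sc Coifman, R., and Fefferman, C.}
Weighted norm inequalities for maximal functions and singular integrals.
{\em Studia Math. 51} (1974), 241--250.

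\bibitem{CT}
{\sc Culiuc, A., and Treil, S.}
The Carleson embedding theorem with matrix weights.
arXiv:1508.01716.

\bibitem{FKP}
{\sc Fefferman, R., Kenig, C., and Pipher, J.}
The theory of weights and the Dirichlet problem for elliptic equations.
{\em Ann. of Math. (2) 134} (1991), 65--124.

\bibitem{GH}
{\sc Grau de la Herr\'an, A., and Hofmann, S.}
Generalized local $Tb$ theorems for square functions, and applications.
arXiv:1212.5870.

\bibitem{Hof}
{\sc Hofmann, S.}
A local $Tb$ theorem for square functions.
{\em Proc. Sympos. Pure Math. 79} (2008), 175--185.

\bibitem{Jac}
{\sc Jackson, J.}
The reverse H\"older inequality for matrix-valued stochastic exponentials and applications
to quadratic BSDE systems.
arXiv:2202.13886.

\bibitem{LM}
{\sc Lacey, M., and Martikainen, H.}
Local $Tb$ theorem with $L^2$ testing conditions and general measures: square functions.
arXiv:1308.4571.

\bibitem{MM}
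{\sc Martikainen, H., and Mourgoglou, M.}
Boundedness of non-homogeneous square functions and $L^q$ type testing conditions with
$q\in(1,2)$.
arXiv:1401.5457.

\bibitem{NTV}
{\sc Nazarov, F., Treil, S., and Volberg, A.}
Bellman function in stochastic control and harmonic analysis.
{\em Oper. Theory Adv. Appl. 129} (2001), 393--423.

\bibitem{PPR}
{\sc Petermichl, S., Pott, S., and Reguera, M.~C.}
A matrix weighted bilinear Carleson lemma and maximal function.
arXiv:1811.05838.

\bibitem{Ros}
{\sc Ros\'en, A.}
A local $Tb$ theorem for matrix weighted paraproducts.
{\em Rev. Mat. Iberoam. 32} (2016); arXiv:1411.3376.

\bibitem{Vol}
{\sc Volberg, A.}
Matrix $A_p$ weights via $S$-functions.
{\em J. Amer. Math. Soc. 10} (1997), 445--466.

\end{thebibliography}

\end{document}
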